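\documentclass[aip,jmp]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_{\Lambda}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sac}{\sigma_{\mathrm{ac}}}

\begin{document}

\title{Universality of the geometric Iwatsuka effect in quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We consider a charged particle in a translationally invariant Dirichlet layer of constant width which extends across a homogeneous magnetic field. A planar layer has only isolated, infinitely degenerate eigenvalues. We prove that any nonzero curvature with bounded derivatives, at any admissible width and any field strength, creates absolutely continuous spectrum which covers the positive halfline up to a set of finite measure. The measure of the uncovered part above $E$ decays faster than every power of $E$. We also allow variable width and holes, and show that the planar layer is the only domain of this more general type with no magnetic transport.
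\end{abstract}

\maketitle

\section{Introduction}

A charged particle in a plane perpendicular to a homogeneous magnetic field does not propagate, and its spectrum consists of the Landau levels. Iwatsuka\cite{Iw85} discovered that a translationally invariant variation of the field can spread these levels into absolutely continuous bands. Much work has since gone into deciding which perturbations do so, guided by the conjecture of Ref.~\onlinecite[Sec.~6.5]{CFKS} that all nontrivial ones should. Sufficient conditions can be found in Refs.~\onlinecite{MP97,EK00,Tu16,ES24,Ma26}. A companion question is how much of the energy axis the bands cover. For a field variation supported in a strip, Exner and Kova\v{r}\'{\i}k\cite{EK00} proved that only finitely many gaps stay open if the variation has nonzero mean, and conjectured the same in general.

Exner, Kalvoda, and Tu\v{s}ek\cite{EKT18} showed that transport can also be produced by geometry alone, by confining the particle to a curved hard-wall layer in a homogeneous field. They proved absolute continuity for layers folded to one side, and for sufficiently narrow layers whose two flat ends have different slopes. For some further profiles they proved it below a given energy in the limit of small width. They expected these conditions to be far from necessary. The conditions say nothing, for example, about a periodic corrugation, or about a local bump on a layer of a given width.

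The aim of this paper is to find the necessary and sufficient condition for magnetic transport in a layer, and to determine how large the set of conducting energies is. We consider cylindrical domains $\Omega=\{(x,y,z):(x,z)\in\omega\}$ and the operator
$$
H=(-i\nabla+A)^2,\qquad A=(0,Bx,0),\quad B>0,
$$
in $L^2(\Omega)$ with the Dirichlet boundary condition. We call $\Omega$ a \emph{layer} of halfwidth $a$ if $\omega$ is the image of $\R\times(-a,a)$ under the map
\begin{equation}\label{eq:map}
(s,u)\mapsto\big(x(s)-u\dot z(s),\,z(s)+u\dot x(s)\big).
\end{equation}
Here the \emph{profile} $s\mapsto(x(s),z(s))$ is a unit-speed curve with curvature $\kappa=\dot x\ddot z-\ddot x\dot z$. Following Ref.~\onlinecite{EKT18}, we require of every layer that
\begin{gather}
a\|\kappa\|_\infty<1\quad\text{and \eqref{eq:map} is injective on }\R\times[-a,a],\label{eq:A1}\\
|x(s)|\to\infty\quad\text{as }|s|\to\infty.\label{eq:A2}
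\end{gather}
The second condition prevents the particle from escaping along the field. If $\kappa\equiv0$, the spectrum of $H$ is a discrete set of eigenvalues, whatever the tilt of the layer.\cite{EKT18} Our main result says that every other profile leads to the opposite extreme. We write $|\cdot|$ for the Lebesgue measure.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a layer whose curvature is smooth, bounded with all its derivatives, and not identically zero. Then for every $B>0$ and $N\in\N$ there is a $C$ such that
$$
\big|(E,\infty)\setminus\sac(H)\big|\le CE^{-N}\qquad\text{for all }E\ge1.
$$
\end{theorem}

The width is restricted only by \eqref{eq:A1}. The profile need not have asymptotic directions, it may be periodic or have overhangs, and its curvature may be arbitrarily small. If we ask only whether transport occurs, we can also drop the constant width and most of the regularity.

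\begin{theorem}\label{thm:general}
Let $\omega\subset\R^2$ be a nonempty connected open set with a $C^2$ boundary. Suppose that the sets $\omega\cap\{|x|<R\}$ are bounded and that their area grows at most polynomially in $R$. If $\omega$ is a strip between two parallel lines, then $H$ has pure point spectrum. In every other case $\sac(H)$ is unbounded. The same alternative holds for all layers with a $C^3$ profile.
\end{theorem}

Let us say what these theorems do not assert. The singular continuous spectrum of $H$ is empty and its eigenvalues form a discrete set, see Lemma~\ref{lem:bands}, but we do not claim that this set is empty. Individual flat bands are known to survive in related models, namely in laterally coupled layers\cite{Ex22} and for special periodic potentials in the plane.\cite{Da26} We also do not decide whether the very short gaps permitted by Theorem~\ref{thm:main} can be infinite in number.

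The difficulty in Theorem~\ref{thm:main} is that a deformation of the walls changes the principal part of the operator, so it does not become a weak perturbation at high energy. The fiber operators are two-dimensional and not separable, and their mean level spacing is of order $E^{-1/2}$. We therefore follow only the states which bounce rapidly between the walls and move slowly along the profile. They are governed by a one-dimensional operator with the length element $\sqrt{1-a^2\kappa^2}\,\dd s$. In Sec.~\ref{s:long} we show that its eigenvalues vary substantially with the momentum along the layer, unless the profile is straight. In Sec.~\ref{s:quasi} we turn this into quasimodes of arbitrarily high accuracy at \emph{every} large energy. Theorem~\ref{thm:general} is proved independently in Sec.~\ref{s:general} by means of the heat trace.

Several ingredients have predecessors. Comparison of Bohr--Sommerfeld counts at different momenta was used in Ref.~\onlinecite{EK00}. Lower bounds on the oscillation of a counting function through Bessel functions go back to Dahlberg and Trubowitz,\cite{DT82} and the zeros of $J_1$ which we have to avoid also appear in classical magnetic flows.\cite{AB19} The adiabatic treatment of bouncing-ball states is familiar in physics.\cite{ZNP01} The decomposition of a path integral according to the centroid of the path is taken from Feynman and Kleinert.\cite{FK86}

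\section{Preliminaries}\label{s:prelim}

A dilation changes $B$ and preserves all our hypotheses, so we put $B=1$ from now on. The letters $c,C$ denote positive constants which may change from line to line. They never depend on the momentum $\xi$ or on the large parameters $r,k,E$.

\subsection{Fiber operators and bands}

Let $\omega$ be as in either of the two theorems. The Fourier transform in $y$ identifies $H$ with $\int_\R^\oplus H[\xi]\,\dd\xi$, where
$$
H[\xi]=-\Delta_D^\omega+(\xi+x)^2\quad\text{in }L^2(\omega).
$$
The sublevel sets of the potential are bounded, so $H[\xi]$ has compact resolvent. We denote its eigenvalues by $\lambda_1(\xi)\le\lambda_2(\xi)\le\dots$. They are continuous in $\xi$, and we call the intervals $I_j:=\lambda_j(\R)$ the \emph{bands}.

\begin{lemma}\label{lem:bands}
The operator $H$ has no singular continuous spectrum and its eigenvalues belong to $\sigma(H[0])$. Every band of positive length is contained in $\sac(H)$.
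\end{lemma}
\begin{proof}
Since $\|x\psi\|^2\le\langle\psi,H[0]\psi\rangle$, the operators $H[\xi]=H[0]+2\xi x+\xi^2$ form an entire family of type (A). By Ref.~\onlinecite[Thm VII.3.9]{Kato}, their eigenvalues and an orthonormal basis of eigenvectors can be chosen real analytic on $\R$. Thus $H$ is unitarily equivalent to a countable direct sum of operators of multiplication by real analytic functions. A constant function contributes an eigenvalue. A nonconstant one contributes purely absolutely continuous spectrum equal to the closure of its range. Hence the closed set $\sac(H)$ contains all but countably many points of each band.
\end{proof}

We will use the Golden--Thompson bound\cite{Si79}
\begin{equation}\label{eq:GT}
\mathrm{Tr}\,\ee^{-tH[\xi]}\le\frac1{4\pi t}\int_\omega\ee^{-t(\xi+x)^2}\dd x\,\dd z .
\end{equation}
A positive measure on $\R$ is \emph{translation bounded} if the masses of unit intervals are bounded. If the Fourier transform of such a measure is supported at the origin, then the measure has a bounded polynomial density. It is therefore a multiple of the Lebesgue measure.

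\subsection{Two simple classes of layers}

\begin{proposition}\label{prop:easy}
Let $\Omega$ be a layer with a $C^3$ profile. Suppose that $x(s)$ has the same limit at both ends, or that $\sup_{t\in\R}|\{s:|x(s)-t|\le1\}|=\infty$. Then $\sac(H)$ contains a halfline.
\end{proposition}
\begin{proof}
The first case is the one-sided fold of Ref.~\onlinecite{EKT18}. There $x$ is semibounded on $\omega$, so the band $I_1$ is unbounded.

In the second case fix $j\in\N$ and choose $t$ such that $\{s:|x(s)-t|\le1\}$ meets at least $j$ of the intervals $(l,l+1)$, $l\in\Z$. On the corresponding cells $(l,l+1)\times(-a,a)$ the potential of $H[-t]$ is at most $(2+a)^2$. The Jacobian $1-u\kappa$ of \eqref{eq:map} is bounded above and away from zero. Hence the restrictions of $\sin(\pi s)\cos(\pi u/2a)$ to these cells are $j$ disjointly supported test functions whose Rayleigh quotients are at most some $E_0$ independent of $j$. It follows that $\inf I_j\le E_0$, while $\sup I_j\ge\lambda_j(0)\to\infty$. Lemma~\ref{lem:bands} completes the proof in both cases.
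\end{proof}

For layers we may therefore assume that
\begin{equation}\label{eq:cross}
x(\R)=\R,\qquad |\{s:x(s)\in J\}|\le C(1+|J|)\ \text{ for every interval }J.
\end{equation}
The area of $\omega\cap\{x\in J\}$ then obeys a bound of the same form, and \eqref{eq:GT} with $t=1/E$ gives
\begin{equation}\label{eq:bandcount}
\#\{j:\inf I_j<E\}\le CE^{3/2},\qquad E\ge1.
\end{equation}

\subsection{Curvilinear coordinates}

From here until the end of Sec.~\ref{s:quasi} we adopt the hypotheses of Theorem~\ref{thm:main} together with \eqref{eq:cross}. Put
$$
X:=\xi+x(s),\qquad f:=1-u\kappa(s),\qquad g:=\sqrt{1-a^2\kappa(s)^2}.
$$
By \eqref{eq:A1}, $f$ and $g$ are bounded away from zero. Passing to the coordinates \eqref{eq:map} and multiplying by $f^{1/2}$, we identify\cite{EKT18} $H[\xi]$ with the Dirichlet operator $-\partial_u^2+L(u)$ in $L^2(\R\times(-a,a))$, where
$$
L(u)=-\partial_sf^{-2}\partial_s+(X-u\dot z)^2-\frac{\kappa^2}{4f^2}-\frac{u\ddot\kappa}{2f^3}-\frac{5u^2\dot\kappa^2}{4f^4}.
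$$
The mean of $f^{-2}$ over $u\in(-a,a)$ is $g^{-2}$, and the mean of $uX\dot z$ is zero. Consequently,
\begin{equation}\label{eq:mean}
\frac1{2a}\int_{-a}^aL(u)\,\dd u=h[\xi]+W,\qquad h[\xi]:=-D^2+X^2,\quad D:=g^{-1/2}\partial_s\,g^{-1/2}.
\end{equation}
Here $W$ is a real function independent of $\xi$. It lies in $C_b^\infty(\R)$, the space of functions bounded with all their derivatives.

\section{The longitudinal operator}\label{s:long}

In the variable $\sigma$ given by $\dd\sigma=g\,\dd s$, the operator $h[\xi]$ is unitarily equivalent to $-\partial_\sigma^2+X^2$ in $L^2(\R,\dd\sigma)$. Its eigenvalues $\nu_1(\xi)<\nu_2(\xi)<\dots$ are simple, and we denote by $n(\mu,\xi)$ the number of those not exceeding $\mu$.

\subsection{The effective length}

The geometry enters through the measure
$$
\mm(J):=\int_{\{s:\,x(s)\in J\}}g(s)\,\dd s .
$$
By \eqref{eq:cross} and $|\dot x|\le1$, every interval satisfies
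\begin{equation}\label{eq:mbounds}
c|J|\le\mm(J)\le C(1+|J|).
\end{equation}
The next lemma is the only place where we use that the layer is curved.

\begin{lemma}\label{lem:notLeb}
The measure $\mm$ is not a multiple of the Lebesgue measure.
\end{lemma}
\begin{proof}
Suppose that $\mm$ has a constant density $c_0$. If $\dot x(s_0)=0$, then $x$ maps $[s_0-\eta,s_0+\eta]$ into an interval of length $\OO(\eta^2)$ and of mass at least $2\eta\inf g$. This is impossible for small $\eta$. Reversing the orientation if necessary, we can thus write $(\dot x,\dot z)=(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$ and $\kappa=\dot\theta$. The assumption now reads $g=c_0\dot x$, that is,
$$
a^2\dot\theta^2=1-c_0^2\cos^2\theta .
$$
Since $\kappa\not\equiv0$, there is a point $s_1$ at which both $\theta$ and $\dot\theta$ are nonzero. Move from $s_1$ in the direction in which $|\theta|$ grows. The right-hand side grows too, so $|\dot\theta|$ never drops below $|\dot\theta(s_1)|$. This contradicts $|\theta|<\pi/2$.
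\end{proof}

\subsection{Counting the eigenvalues}

Introduce the action
$$
S(r,\xi):=\int_\R\big(r^2-(\xi+t)^2\big)_+^{1/2}\,\mm(\dd t).
$$
We need a Bohr--Sommerfeld rule which tolerates many turning points, possibly degenerate.

\begin{lemma}\label{lem:count}
For $r\ge2$, $|\Delta|\le r/2$ and $\xi\in\R$,
$$
\big|\pi\,n(r^2+\Delta,\xi)-S(r,\xi)\big|\le C\big(r^{1/3}+|\Delta|\big).
$$
In particular, $cj\le\nu_j(\xi)\le Cj$ for all sufficiently large $j$, uniformly in $\xi$.
\end{lemma}
\begin{proof}
First let $\Delta=0$ and $r\ge1$. We work in the variable $\sigma$, with respect to which $X$ has a bounded derivative. Put $q:=r^2-X^2$ and $\delta:=r^{2/3}$. On the set $\{|q|\le\delta\}$ we have $||X|-r|\le1$, so its measure is at most $C$ by \eqref{eq:mbounds}.

Consider the components of $\{q>-\delta\}$ which meet $\{q\ge0\}$. Each is a bounded interval, and it contains a subinterval of length at least $c\delta/r$ on which $-\delta<q<0$. Hence there are at most $Cr/\delta=Cr^{1/3}$ of them. Dirichlet conditions at their endpoints change $n(r^2,\xi)$ by $\OO(r^{1/3})$. The exterior of these intervals contributes nothing, because $q<0$ there.

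On each of the intervals let $v$ be a nontrivial real solution of $v''+qv=0$ vanishing at the left endpoint. Define the Pr\"ufer angle by $\tan\vartheta=wv/v'$, where $w:=\max(q,\delta)^{1/2}$. Then
$$
\vartheta'=w\cos^2\vartheta+\frac qw\sin^2\vartheta+\frac{w'}w\sin\vartheta\cos\vartheta .
$$
By the Sturm oscillation theorem, the increment of $\vartheta/\pi$ differs by at most one from the number of Dirichlet eigenvalues not exceeding $r^2$. Almost everywhere on the interval we have
$$
\big|\vartheta'-q_+^{1/2}\big|\le2\delta^{1/2}\,\mathbf 1_{\{|q|\le\delta\}}+\frac{Cr}q\,\mathbf 1_{\{q>\delta\}} .
$$
Split the range of $r-|X|$ into unit intervals and use \eqref{eq:mbounds}. The integral of the right-hand side over $\R$ is then at most $C(\delta^{1/2}+r/\delta+\log(1+r))\le Cr^{1/3}$. This settles the case $\Delta=0$.

For $0\le\Delta\le r$, the function $(q+\Delta)_+^{1/2}-q_+^{1/2}$ vanishes if $|X|>r+1$. It is at most $\Delta^{1/2}$ everywhere and at most $\Delta q^{-1/2}$ where $q>0$. Therefore
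$$
0\le S\big(\sqrt{r^2+\Delta},\xi\big)-S(r,\xi)\le C\Delta^{1/2}+C\Delta\sum_{1\le l\le r}(rl)^{-1/2}\le C(1+\Delta).
$$
This gives the claim for both signs of $\Delta$. The last assertion follows because $cr^2\le S(r,\xi)\le Cr^2$ by \eqref{eq:mbounds}.
\end{proof}

\subsection{Variation with the momentum}

Write $\mathrm{osc}\,S(r):=\sup_\xi S(r,\xi)-\inf_\xi S(r,\xi)$. The two turning regions contribute terms of order $r^{1/2}$ to this quantity, but their contributions may cancel at particular values of $r$. The following lemma restricts such cancellations.

\begin{lemma}\label{lem:osc}
There are $\eta_0,c,C>0$ with the following property. Let $r_0,\dots,r_5\ge1$ and suppose that the fifth difference $\eta:=\sum_{l=0}^5(-1)^{5-l}\binom5l r_l$ satisfies $|\eta|\le\eta_0$. Then for at least one $l$,
$$
\mathrm{osc}\,S(r_l)\ge c|\eta|\,r_l^{1/2}-C.
$$
\end{lemma}
\begin{proof}
We use the convention $\hat\chi(p)=\int\ee^{-ipt}\chi(t)\,\dd t$. By Lemma~\ref{lem:notLeb}, the Fourier transform of $\mm$ is not supported at the origin. Its support is symmetric, since $\mm$ is real. Hence there is a $\chi$ with $\hat\chi\in C_0^\infty((0,\infty))$ such that $F:=\chi*\mm$ is not identically zero. The function $F$ belongs to $C_b^\infty(\R)$ and is nonconstant. Taylor's formula thus gives $\eta_0,c>0$ such that
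\begin{equation}\label{eq:Fshift}
\|F(\cdot+2\eta)-F\|_\infty\ge c|\eta|\qquad\text{for }|\eta|\le\eta_0 .
\end{equation}

We have $S(r,-\xi)=(\gamma_r*\mm)(\xi)$ with $\gamma_r(t):=(r^2-t^2)_+^{1/2}$. For $p>0$ the Hankel asymptotics yield
$$
\hat\gamma_r(p)=\frac{\pi r}pJ_1(pr)=\sqrt{\frac{\pi r}2}\,p^{-3/2}\sum_\pm\ee^{\pm i(pr-3\pi/4)}\big(1+b_\pm(pr)\big),
$$
where $b_\pm^{(l)}(y)=\OO(y^{-1-l})$ as $y\to\infty$, for every $l\ge0$. Define $\varphi$ by $\hat\varphi(p):=\sqrt{2/\pi}\,p^{3/2}\hat\chi(p)$. The functions $r\,b_\pm(pr)\hat\chi(p)$, $r\ge1$, form a bounded set in $C_0^\infty$, and $\mm$ is translation bounded. Therefore, uniformly on $\R$,
$$
\varphi*\gamma_r*\mm=r^{1/2}\big(\ee^{-3\pi i/4}F(\cdot+r)+\ee^{3\pi i/4}F(\cdot-r)\big)+\OO(r^{-1/2}).
$$
Since $\int\varphi=0$, the modulus of the left-hand side is at most $\|\varphi\|_1\,\mathrm{osc}\,S(r)$. With $\mathsf T_rF:=-iF(\cdot+2r)$ we get
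\begin{equation}\label{eq:oscT}
\mathrm{osc}\,S(r)\ge c\,r^{1/2}\|\mathsf T_rF-F\|_\infty-C .
\end{equation}

The operators $\mathsf T_r$ are commuting invertible isometries of $L^\infty(\R)$. The integers $m_l:=(-1)^{5-l}\binom5l$ have sum zero, so $\prod_l\mathsf T_{r_l}^{m_l}$ is the translation by $2\eta$. By the triangle inequality,
$$
\|F(\cdot+2\eta)-F\|_\infty\le\sum_l|m_l|\,\|\mathsf T_{r_l}F-F\|_\infty\le32\max_l\|\mathsf T_{r_l}F-F\|_\infty .
$$
It remains to combine this with \eqref{eq:Fshift} and \eqref{eq:oscT}.
\end{proof}

At the total energy $k^2$, the transverse motion will force the longitudinal energy $\mu$ to satisfy
\begin{equation}\label{eq:quant}
4ak-\frac{2a\mu}k\in2\pi\Z .
\end{equation}
We now show that one of these values is crossed by an eigenvalue of $h[\xi]$ with a large margin.

\begin{proposition}\label{prop:cross}
For every sufficiently large $k$ there are a positive $\mu\le Ck^{10/9}$ satisfying \eqref{eq:quant}, an index $j\le Ck^{10/9}$, and $\xi_1,\xi_2\in\R$ such that
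$$
\nu_j(\xi_1)\le\mu-ck^{5/18},\qquad\nu_j(\xi_2)\ge\mu+ck^{5/18}.
$$
\end{proposition}
\begin{proof}
The positive solutions of \eqref{eq:quant} are $\mu=r(\tau)^2$, where $r(\tau):=(\pi k\tau/a)^{1/2}$ and $\tau>0$ belongs to $2ak/\pi+\Z$. Choose such a $\tau$ of the form $\beta k^{1/9}+\OO(1)$, with a constant $\beta>0$, and put $r_l:=r(\tau+l)$. By the mean value theorem, the fifth difference of these numbers is
$$
\eta=\frac{105}{32}\sqrt{\frac{\pi k}a}\,\big(\tau+\OO(1)\big)^{-9/2}\longrightarrow\frac{105}{32}\sqrt{\frac\pi a}\,\beta^{-9/2}\qquad\text{as }k\to\infty .
$$
Fix $\beta$ so that the limit is $\eta_0/2$. All the $r_l$ are of order $k^{5/9}$. By Lemma~\ref{lem:osc}, one of them, which we call $r$, satisfies $S(r,\xi_1)-S(r,\xi_2)\ge c_1k^{5/18}$ for some $\xi_1,\xi_2$ and a constant $c_1>0$.

Put $\mu:=r^2$ and $\Delta:=ck^{5/18}$ with $c$ small enough. Since $r^{1/3}=o(k^{5/18})$, Lemma~\ref{lem:count} gives $n(\mu-\Delta,\xi_1)>n(\mu+\Delta,\xi_2)$. The index $j:=n(\mu-\Delta,\xi_1)$ has the required properties.
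\end{proof}

\begin{remark}
Differences of lower order would lead to a larger $\mu$. The fifth is the first for which the margin $\mu^{1/4}$ dominates the correction of order $\mu^2/k^2$ that we will meet in the next section.
\end{remark}

\section{Quasimodes at every large energy}\label{s:quasi}

We regard the eigenvalue problem as the equation $\psi''=(L(u)-k^2)\psi$ for a function of $u$ with values in $L^2(\R)$. In this section a prime denotes the derivative with respect to $u$, or to the unfolded variable $t$ introduced below.

\subsection{A class of differential operators}

Let $\DD^m$ consist of the operators $\sum_{i+l\le m}c_{il}(s)X^iD^l$ with coefficients $c_{il}\in C_b^\infty(\R)$ independent of $\xi$. The coefficients may also depend on $u$ or $t$, and then their mixed derivatives are required to be bounded too. The functions $\dot x,\dot z,f^{-1},g^{\pm1/2}$ are admissible coefficients. Thus $h=h[\xi]$ and $L(u)$ belong to $\DD^2$. From $[D,c_{il}]=\dot c_{il}/g$ and $[D,X]=\dot x/g$ we get
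\begin{equation}\label{eq:filtration}
\DD^m\DD^l\subset\DD^{m+l},\qquad[\DD^m,\DD^l]\subset\DD^{m+l-1}.
\end{equation}
Each $\DD^m$ is closed under taking formal adjoints.

Put $\Lambda:=(1+h)^{1/2}$ and $|v|_m:=\sum_{i+l\le m}\|X^iD^lv\|$. Let $\mathscr S$ be the space of smooth functions for which all the norms $|v|_m$ are finite. It contains every eigenfunction $v$ of $h$. Indeed, $X$ is Lipschitz and $|X|\to\infty$, so the Agmon estimate gives $\ee^{|X|}v,\,\ee^{|X|}Dv\in L^2$. Higher derivatives are then controlled by the equation.

\begin{lemma}\label{lem:norms}
The norms $|v|_m$ and $\|\Lambda^mv\|$ are equivalent on $\mathscr S$, uniformly in $\xi$. Hence for $G\in\DD^m$ and $p\in\N_0$,
$$
\|\Lambda^pGv\|\le C\|\Lambda^{p+m}v\|,\qquad v\in\mathscr S .
$$
\end{lemma}
\begin{proof}
The bound $\|\Lambda^mv\|\le C|v|_m$ follows from \eqref{eq:filtration} and $\|\Lambda v\|^2=\|v\|^2+\|Dv\|^2+\|Xv\|^2$. This identity also gives the converse for $m\le1$. Assume the converse up to some $m\ge1$. Let $G=G_1G_2$ be a monomial of degree $m$ in $X$ and $D$, with $G_1\in\{X,D\}$. Then
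\begin{align*}
\|\Lambda Gv\|^2&=\langle G_1^*Gv,G_2\Lambda^2v\rangle+\langle Gv,[h,G]v\rangle\\
&\le C|v|_{m+1}\big(|\Lambda^2v|_{m-1}+|v|_m\big)\le C|v|_{m+1}\|\Lambda^{m+1}v\| .
\end{align*}
Summing over $G$ we obtain $|v|_{m+1}^2\le C|v|_{m+1}\|\Lambda^{m+1}v\|$, which completes the induction. The last assertion follows from \eqref{eq:filtration}.
\end{proof}

\subsection{A formal round trip between the walls}

We work with formal series in a variable $\eps$, which will eventually be $1/(ik)$. Accordingly, adjoints are taken with the rule $\eps^*=-\eps$.

The Riccati equation
\begin{equation}\label{eq:riccati}
Q'+Q^2=L+\eps^{-2}
\end{equation}
has the solution $Q_+=\eps^{-1}+\sum_{j\ge1}\eps^jQ_j$, where
$$
2Q_1=L,\qquad 2Q_{j+1}=-Q_j'-\sum_{l=1}^{j-1}Q_lQ_{j-l}.
$$
By induction, $Q_j$ is symmetric and belongs to $\DD^{j+1}$. Changing the sign of $\eps$ gives a second solution $Q_-$. We write
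$$
Q_\pm=\pm\eps^{-1}M+R,\qquad M:=1+\sum_{j\text{ odd}}\eps^{j+1}Q_j,\quad R:=\sum_{j\text{ even}}\eps^jQ_j .
$$
Subtracting the two equations \eqref{eq:riccati}, we find $M'+MR+RM=0$.

Next we normalize the two waves so that their evolution becomes unitary. Define $T:=M^{1/2}$ and $Y:=M^{-1/2}$ by the binomial series. Both are symmetric and even in $\eps$, and their coefficients at $\eps^j$ lie in $\DD^j$. Put
$$
G_\pm:=(T'+TQ_\pm)Y=\pm\eps^{-1}M+U,\qquad U:=(T'+TR)Y .
$$
The series $U$ is even in $\eps$ and has no constant term. It is skew-symmetric, because
$$
T(U+U^*)T=TT'+T'T+MR+RM=M'+MR+RM=0 .
$$
By definition, $Y'+YG_\pm=Q_\pm Y$. Applying this relation twice and using \eqref{eq:riccati}, we obtain
\begin{equation}\label{eq:intertwine}
Y''+2Y'G_\pm+YG_\pm'+YG_\pm^2=(L+\eps^{-2})Y .
\end{equation}
Thus $Y$ formally maps solutions of $\phi'=G_\pm\phi$ to solutions of our second-order equation. The same $Y$ serves for both signs, so the Dirichlet conditions amount to matching the two waves at the walls.

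We join the passage from $u=-a$ to $u=a$ and the passage back into a single evolution. Let $u(t):=a-|t-2a|$ for $t\in[0,4a]$, and put
$$
\mathcal A(t):=\eps^{-1}\big(M(u(t))-1\big)\pm U(u(t)),
$$
with the upper sign for $t<2a$ and the lower one for $t>2a$. Then $\eps^{-1}+\mathcal A$ equals $G_+$ on the first half of the interval and $-G_-$ on the second. The function $\mathcal A$ takes values in
$$
\mathfrak g:=\Big\{\text{skew-symmetric series }\sum_{j\ge1}\eps^jF_j\ \text{ with }F_j\in\DD^{j+1}\Big\},
$$
which is a real Lie algebra by \eqref{eq:filtration}.

Let $\Theta(t)=\sum_{j\ge1}\eps^j\Theta_j(t)$ be the Magnus logarithm\cite{Ma54} of this evolution, defined by
\begin{equation}\label{eq:magnus}
\sum_{l\ge0}\frac{\ad_\Theta^l\,\Theta'}{(l+1)!}=\mathcal A,\qquad\Theta(0)=0 .
\end{equation}
This equation expresses $\Theta_j'$ through the coefficient $\mathcal A_j$ and commutators of terms with lower indices. It therefore has a unique solution in $\mathfrak g$ which is continuous on $[0,4a]$ and smooth on each of its two closed halves.

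\begin{lemma}\label{lem:roundtrip}
We have $\Theta_1(4a)=2a(h+W)$ and $\Theta_2(4a)=0$.
\end{lemma}
\begin{proof}
The first two equations are $\Theta_1'=\mathcal A_1=\frac12L(u(t))$ and $\Theta_2'=\mathcal A_2-\frac12[\Theta_1,\mathcal A_1]$. The first claim thus follows from \eqref{eq:mean}. Under the reflection $t\mapsto4a-t$, the coefficient $\mathcal A_1$ is even and $\mathcal A_2$ is odd. Hence $\int_0^{4a}\mathcal A_2\,\dd t=0$ and $\Theta_1(t)+\Theta_1(4a-t)=\Theta_1(4a)$. The latter identity gives $\int_0^{4a}[\Theta_1,\mathcal A_1]\,\dd t=\frac12[\Theta_1(4a),\Theta_1(4a)]=0$.
\end{proof}

\subsection{Truncation of the series}

Fix an integer $N\ge3$, on which constants may now depend. A hat over a series means that we discard the powers of $\eps$ higher than $N$ and substitute $\eps=1/(ik)$.

Let $P=P[\xi]$ be the orthogonal projection onto the span of the first $\lfloor k^{9/8}\rfloor$ eigenfunctions of $h[\xi]$. By Lemma~\ref{lem:count},
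\begin{equation}\label{eq:P}
\Lambda\le Ck^{9/16}\ \text{ on }\mathrm{Ran}\,P,\qquad\Lambda\ge ck^{9/16}\ \text{ on }\mathrm{Ran}\,(1-P).
\end{equation}
The operator $Z(t):=P\hat\Theta(t)P$ is skew-adjoint and of finite rank, so $\ee^{Z(t)}$ is unitary. We define a self-adjoint operator $K=K[\xi]$ in $\mathrm{Ran}\,P$ by
\begin{equation}\label{eq:K}
Z(4a)=-\frac{2ia}k\,K .
\end{equation}

For a family of vectors $v\in\mathscr S$ we write $v=\OL(k^\alpha)$ if
$$
\|\Lambda^pv\|\le C_p\,k^{\alpha+5p/9}\qquad\text{for all }p\in\N_0,
$$
uniformly in $k$, $\xi$, and in $t$ or $u$. By interpolation it suffices to check this for even $p$.

\begin{lemma}\label{lem:eigenvector}
For every sufficiently large $k$ there are $\xi\in\R$ and a unit vector $v=\OL(1)$ such that $\ee^{4iak}\ee^{Z(4a)}v=v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:roundtrip}, on $\mathrm{Ran}\,P$ we have
$$
K-h=PWP+\frac1{2a}\sum_{l=3}^N(ik)^{1-l}P\Theta_l(4a)P .
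$$
For $l\ge3$ we have $k^{1-l}k^{9(l+1)/16}\le k^{1/4}$. Lemma~\ref{lem:norms} and \eqref{eq:P} thus give
\begin{equation}\label{eq:Kh}
\|\Lambda^p(K-h)v\|\le C_p\,k^{1/4}\|\Lambda^pv\|,\qquad v\in\mathrm{Ran}\,P .
\end{equation}

Take $\mu,j,\xi_1,\xi_2$ from Proposition~\ref{prop:cross}. Since $10/9<9/8$, the index $j$ does not exceed the rank of $P$. By \eqref{eq:Kh} with $p=0$, the $j$th eigenvalue of $K[\xi]$ differs from $\nu_j(\xi)$ by at most $Ck^{1/4}$. Since $1/4<5/18$, it lies below $\mu$ at $\xi_1$ and above $\mu$ at $\xi_2$.

This eigenvalue is continuous in $\xi$. Indeed, $h[\xi]$ is an analytic family with simple eigenvalues, so its normalized eigenfunctions can be chosen continuous in $L^2$. They are locally bounded in every norm $|\cdot|_m$ by Lemma~\ref{lem:norms}, hence continuous in every such norm by interpolation. The matrix of $K[\xi]$ in this basis is therefore continuous.

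It follows that $K[\xi]v=\mu v$ for some $\xi$ and some unit vector $v\in\mathrm{Ran}\,P$. The required identity follows from \eqref{eq:K} and \eqref{eq:quant}. Finally, $\Lambda^2v=(1+\mu)v-(K-h)v$, so \eqref{eq:Kh} yields $\|\Lambda^{p+2}v\|\le C_pk^{10/9}\|\Lambda^pv\|$. Thus $v=\OL(1)$.
\end{proof}

The following rules let us transfer the formal identities to the truncated operators.

\begin{lemma}\label{lem:rules}
Let $v=\OL(k^\alpha)$. Then
\begin{enumerate}[\upshape(i)]
\item $Gv=\OL(k^{\alpha+5m/9})$ for $G\in\DD^m$;
\item $(1-P)v=\OL(k^{-q})$ for every $q$;
\item $\ee^{\tau Z(t)}v=\OL(k^\alpha)$, uniformly for $\tau\in[-1,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim (i) is Lemma~\ref{lem:norms}. Since $\frac9{16}-\frac59=\frac1{144}$, the bound \eqref{eq:P} gives, for every $l\in\N$,
$$
\|\Lambda^p(1-P)v\|\le Ck^{-9l/16}\|\Lambda^{p+l}v\|\le Ck^{\alpha+5p/9-l/144}.
$$
This proves (ii).

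For (iii), let $p$ be even and $v_\tau:=\ee^{\tau Z}v\in\mathscr S$. The operator $\Lambda^p\in\DD^p$ commutes with $P$, and $[\Lambda^p,\Theta_j]\in\DD^{p+j}$. Hence
$$
\|[\Lambda^p,Z]v_\tau\|\le C\sum_{j=1}^Nk^{-j}\|\Lambda^{p+j}Pv_\tau\|\le C\|\Lambda^pv_\tau\| .
$$
As $Z$ is skew-adjoint, $\partial_\tau\|\Lambda^pv_\tau\|^2=2\,\mathrm{Re}\langle\Lambda^pv_\tau,[\Lambda^p,Z]v_\tau\rangle$. Gronwall's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:quasi}
For every $N\ge3$ and every sufficiently large $k$ there is a $\xi\in\R$ such that
$$
\mathrm{dist}\big(k^2,\sigma(H[\xi])\big)\le Ck^{2-4N/9}.
$$
\end{proposition}
\begin{proof}
Take $\xi$ and $v$ from Lemma~\ref{lem:eigenvector} and put $w(t):=\ee^{ikt}\ee^{Z(t)}v$. Then $\|w(t)\|=1$, $w=\OL(1)$, and $w(4a)=w(0)$.

We first show that on each half of $[0,4a]$,
\begin{equation}\label{eq:evol}
w'=(ik+\hat{\mathcal A})w+\rho,\qquad\rho=\OL(k^{1-4N/9}),\quad\rho'=\OL(k^{2-4N/9}).
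\end{equation}
Duhamel's formula and a Taylor expansion give $w'=(ik+\mathcal B)w$, where
\begin{align*}
\mathcal B&=\int_0^1\ee^{\tau Z}Z'\ee^{-\tau Z}\dd\tau\\
&=\sum_{l=0}^{N-1}\frac{\ad_Z^lZ'}{(l+1)!}+\int_0^1\frac{(1-\tau)^N}{N!}\,\ee^{\tau Z}\big(\ad_Z^NZ'\big)\ee^{-\tau Z}\dd\tau .
\end{align*}
Apply this operator to $w$. By Lemma~\ref{lem:rules}, we may delete all the projections $P$ inside the commutators at the cost of an error which is $\OL(k^{-q})$ for every $q$. By \eqref{eq:magnus} and \eqref{eq:filtration}, the sum over $l$ then becomes $\hat{\mathcal A}$ plus finitely many terms $\eps^jF_j$ with $j>N$ and $F_j\in\DD^{j+1}$. The commutator in the integral consists of such terms only. Each of them changes the exponent $\alpha$ by $(5-4j)/9\le(1-4N)/9$, and the exponentials preserve it. This proves the bound on $\rho=(\mathcal B-\hat{\mathcal A})w$.

The same argument applies to $\rho'$, since $P$ does not depend on $t$. A derivative falling on $w$ costs a factor $k$. One falling on $\ee^{\pm\tau Z}$ costs $k^{1/9}$ by Duhamel's formula, and one falling on the coefficients costs nothing. This proves \eqref{eq:evol}.

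For $u\in[-a,a]$ define
$$
\phi_+(u):=w(a+u),\qquad\phi_-(u):=w(3a-u),\qquad\psi(u):=\hat Y(u)\big(\phi_+(u)-\phi_-(u)\big).
$$
Clearly $\psi(a)=0$, and $\psi(-a)=0$ because $w(4a)=w(0)$. Since $\psi$ is a smooth function of $u$ with values in $\mathscr S$, it belongs to the domain of $H[\xi]$.

By \eqref{eq:evol}, $\phi_\pm'=\hat G_\pm\phi_\pm+\rho_\pm$, where $\rho_\pm$ obey the same bounds as $\rho$. Therefore
\begin{align*}
(\hat Y\phi_\pm)''={}&\big(\hat Y''+2\hat Y'\hat G_\pm+\hat Y\hat G_\pm'+\hat Y\hat G_\pm^2\big)\phi_\pm\\
&+\big(2\hat Y'+\hat Y\hat G_\pm\big)\rho_\pm+\hat Y\rho_\pm' .
\end{align*}
The second line is $\OL(k^{2-4N/9})$. By \eqref{eq:intertwine}, the operator in the first line equals $(L-k^2)\hat Y$ up to finitely many terms $\eps^jF_j$ with $j\ge N-1$ and $F_j\in\DD^{j+2}$. These terms contribute $\OL(k^{(14-4N)/9})$. We conclude that
$$
\|(H[\xi]-k^2)\psi\|\le Ck^{2-4N/9}.
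$$

It remains to bound $\|\psi\|$ from below. Since $Y-1$ starts at $\eps^2$, we have $\psi=\phi_+-\phi_-+\OL(k^{-8/9})$. Moreover,
$$
\langle\phi_-(u),\phi_+(u)\rangle=\ee^{2ik(u-a)}b(u),\qquad b(u):=\big\langle\ee^{Z(3a-u)}v,\ee^{Z(a+u)}v\big\rangle,
$$
with $|b|\le1$ and $|b'|\le Ck^{1/9}$. An integration by parts shows that the integral of this expression over $(-a,a)$ is $\OO(k^{-8/9})$. Hence $\|\psi\|^2=4a+o(1)$, and the claim follows from the spectral theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:easy} we may assume \eqref{eq:cross}. Let $E$ be large. By \eqref{eq:bandcount}, at most $CE^{3/2}$ bands meet $[E,2E]$. Hence the set $[E,2E]\setminus\bigcup_jI_j$ consists of at most $CE^{3/2}$ intervals. Proposition~\ref{prop:quasi}, applied at their midpoints, shows that each of them has length at most $CE^{1-2N/9}$. The bands of zero length form a countable set, and all the others lie in $\sac(H)$ by Lemma~\ref{lem:bands}. Consequently,
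$$
\big|[E,2E]\setminus\sac(H)\big|\le CE^{5/2-2N/9}.
$$
Since $N$ is arbitrary, summation over dyadic intervals proves the theorem. \qed

\begin{remark}
The effect cannot be compensated by a smooth electric potential. Add to $H$ a real function of $(x,z)$ which is bounded with all its derivatives. This changes only the constants in Sec.~\ref{s:prelim}, the zeroth-order part of $L(u)$, and the function $W$ in \eqref{eq:mean}. The operator $h[\xi]$ stays the same, so Theorem~\ref{thm:main} holds with the same proof.
\end{remark}

\section{An extension to general cross sections}\label{s:general}

The quasimodes above rely on the two walls being parallel. For a general $\omega$ we use instead the heat trace $\mathcal T(t,\xi):=\mathrm{Tr}\,\ee^{-tH[\xi]}$. Let $\omega$ satisfy the first set of hypotheses of Theorem~\ref{thm:general}, and let the area of $\omega\cap\{|x|<R\}$ be at most $C(1+R)^d$. By \eqref{eq:GT} the trace is finite, and $\mathcal T(t,0)\le Ct^{-1-d/2}$ for $0<t\le1$.

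Let $\beta=(\beta_1,\beta_2)$ be the planar Brownian bridge associated with the Laplacian, going from $0$ to $0$ in time $t$. For $\mathbf p=(x,z)\in\omega$, let $\chi_{\mathbf p}$ be the indicator of the event that $\mathbf p+\beta$ stays in $\omega$. Put
$$
\bar\beta:=\frac1t\int_0^t\beta_1(\tau)\,\dd\tau,\qquad V:=\int_0^t\big(\beta_1(\tau)-\bar\beta\big)^2\dd\tau ,
$$
and define a positive measure $\varrho_t$ on $\R$ by
$$
\int\varphi\,\dd\varrho_t:=\int_\omega\mathbb E\big[\chi_{\mathbf p}\,\ee^{-V}\varphi(x+\bar\beta)\big]\,\dd\mathbf p .
$$
Since $\int_0^t(\xi+x+\beta_1)^2\dd\tau=t(\xi+x+\bar\beta)^2+V$, the Feynman--Kac formula\cite{Si79} takes the form
\begin{equation}\label{eq:FK}
4\pi t\,\mathcal T(t,\xi)=\int_\R\ee^{-t(\xi+\zeta)^2}\varrho_t(\dd\zeta).
\end{equation}

\begin{lemma}\label{lem:flatmeasure}
If $\sac(H)$ is bounded or empty, then $\varrho_t$ is a multiple of the Lebesgue measure for every $t\in(0,1]$.
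\end{lemma}
\begin{proof}
We have $\lambda_j(0)\to\infty$. By Lemma~\ref{lem:bands}, all the functions $\lambda_j$ are therefore bounded, and they are constant for $j$ larger than some $j_0$. Thus $\mathcal T(t,\xi)\le\mathcal T(t,0)+j_0$. By \eqref{eq:FK}, the $\varrho_t$-mass of every unit interval is at most $Ct^{-d/2}$.

Let $\hat\varphi\in C_0^\infty(\R\setminus\{0\})$. As $\int\varphi=0$, the constant bands drop out of
$$
\Phi(t):=\int_\R\mathcal T(t,\xi)\varphi(\xi)\,\dd\xi=\sum_{j\le j_0}\int_\R\ee^{-t\lambda_j(\xi)}\varphi(\xi)\,\dd\xi ,
$$
so $\Phi$ extends to an entire function. On the other hand, \eqref{eq:FK} gives $4\pi t\,\Phi(t)=\int\varphi_t(-\zeta)\,\varrho_t(\dd\zeta)$, where
$$
\hat\varphi_t(p)=\sqrt{\pi/t}\;\ee^{-p^2/4t}\hat\varphi(p).
$$
Since $\hat\varphi$ vanishes near the origin, $|\varphi_t(\zeta)|\le C\ee^{-c/t}(1+\zeta^2)^{-1}$. Hence $\Phi$ vanishes to infinite order at $t=0$, and so $\Phi\equiv0$.

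For a fixed $t$, the function $\hat\varphi_t$ runs through all of $C_0^\infty(\R\setminus\{0\})$. The Fourier transform of the translation bounded measure $\varrho_t$ is thus supported at the origin, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:heat}
Let $\varphi\in C_0^\infty(\R)$ and let $\ell$ denote the arc length on $\partial\omega$. As $t\to0+$,
$$
\int\varphi\,\dd\varrho_t=\int_\omega\varphi(x)\,\dd\mathbf p-\frac{\sqrt{\pi t}}2\int_{\partial\omega}\varphi(x)\,\dd\ell+o(\sqrt t).
$$
\end{lemma}
\begin{proof}
Expand $\varphi(x+\beta_1(\tau))$ around $x+\bar\beta$. The linear term has zero time average, and $V\le t\|\beta\|_\infty^2$. For $t\le1$ we thus have
$$
\Big|\ee^{-V}\varphi(x+\bar\beta)-\frac1t\int_0^t\varphi(x+\beta_1(\tau))\,\dd\tau\Big|\le C\|\beta\|_\infty^2 .
$$
The left-hand side vanishes unless $|x|\le C+\|\beta\|_\infty$. The law of $t^{-1/2}\|\beta\|_\infty$ does not depend on $t$ and has Gaussian tails. By the polynomial area bound, replacing $\ee^{-V}\varphi(x+\bar\beta)$ with the time average therefore changes $\int\varphi\,\dd\varrho_t$ by $\OO(t)$.

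Let $p_t$ be the Dirichlet heat kernel of $\omega$. By the Markov and semigroup properties, for every $\tau\in(0,t)$,
\begin{align*}
\int_\omega\mathbb E\big[\chi_{\mathbf p}\,\varphi(x+\beta_1(\tau))\big]\dd\mathbf p
&=4\pi t\iint p_\tau(\mathbf p,\mathbf p')\,\varphi(x')\,p_{t-\tau}(\mathbf p',\mathbf p)\,\dd\mathbf p'\dd\mathbf p\\
&=4\pi t\int_\omega\varphi(x)\,p_t(\mathbf p,\mathbf p)\,\dd\mathbf p=\int_\omega\varphi(x)\,\mathbb E\chi_{\mathbf p}\,\dd\mathbf p .
\end{align*}
The expansion of the last integral is the local form of the classical two-term heat trace asymptotics.\cite{Ka66} We recall the argument. At the distance $\delta\sqrt t$ from the boundary we have $1-\mathbb E\chi_{\mathbf p}\le C\ee^{-c\delta^2}$. Only a compact part of $\partial\omega$ matters, and near it we use normal coordinates. With the foot point and $\delta$ fixed, the domain rescaled by $t^{-1/2}$ converges to a halfplane. Hence $1-\mathbb E\chi_{\mathbf p}$ tends to its halfplane value $\ee^{-\delta^2}$. The claim follows by dominated convergence, since $\int_0^\infty\ee^{-\delta^2}\dd\delta=\sqrt\pi/2$.
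\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A straight strip satisfying the hypotheses is not vertical. Translations along it show that all the fibers $H[\xi]$ are unitarily equivalent, so $H$ has pure point spectrum.

Conversely, suppose that $\sac(H)$ is bounded or empty. Apply Lemmas~\ref{lem:flatmeasure} and~\ref{lem:heat} to functions $\varphi$ with $\int\varphi=0$. Both coefficients of the expansion must vanish. Hence the projection to the $x$ axis maps the area of $\omega$ and the arc length of $\partial\omega$ to measures with constant densities, say $c_0$ and $c_1$.

If $\partial\omega$ had a vertical tangent, an arc of small length $\eta$ around that point would project into an interval of length $\OO(\eta^2)$, which is impossible. So $\partial\omega$ is locally a graph $z=F(x)$, and $\sqrt{1+F'^2}\le c_1$. The boundary is closed and the slopes are bounded, so each of its components is a graph over the whole line. There are at most $c_1$ of these graphs, and they are disjoint. Since $\omega$ is connected and has bounded vertical sections, it is the region between two consecutive graphs $F_-<F_+$, which then form its entire boundary. We obtain
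$$
F_+-F_-=c_0,\qquad 2\sqrt{1+F_-'^2}=c_1 .
$$
The continuous function $F_-'$ is therefore constant, and $\omega$ is a straight strip.

Finally, consider a layer with a $C^3$ profile. By \eqref{eq:A1} and \eqref{eq:A2}, its cross section has a $C^2$ boundary and meets each vertical strip in a bounded set. Either Proposition~\ref{prop:easy} applies, or \eqref{eq:cross} holds and the area grows at most linearly. In the first case $\sac(H)$ is unbounded, and the second is covered by what we have just proved.
\end{proof}

\end{document}
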